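\documentclass[3p,number,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}

\title{A Fredholm criterion for singular integral operators with semi-almost periodic coefficients on variable Lebesgue spaces and Banach function spaces}
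\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any Banach function space over $\R$ on which the Cauchy singular integral operator $S$ is bounded, for instance a variable Lebesgue space with this property, and let $P=(I+S)/2$, $Q=(I-S)/2$. We obtain a Fredholm criterion and an index formula for the operator $aP+Q$ on $X_N$, where $a$ is an arbitrary semi-almost periodic matrix function. The space enters only through two indices at infinity, which we calculate for variable Lebesgue spaces. We also prove that, for an arbitrary almost periodic matrix function $b$, the invertibility of $bP+Q$ on $X_N$ does not depend on $X$. For standard Lebesgue spaces this answers a question recorded by A.~Karlovich and Spitkovsky.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
By a \textit{Banach function space} we mean a Banach space $X\subset L^1_{\rm loc}(\R)$ that contains the characteristic function $\chi_J$ of every bounded interval $J$ and has the following two properties. If $f\in X$ and $g$ is measurable with $|g|\le|f|$, then $g\in X$ and $\|g\|_X\le\|f\|_X$. If $0\le f_n\uparrow f$ and $\sup\|f_n\|_X<\infty$, then $f\in X$ and $\|f\|_X=\sup\|f_n\|_X$ (the Fatou property). The associate space $X'$ is defined by the norm $\|g\|_{X'}:=\sup\{\int|fg|:\|f\|_X\le1\}$. It is also a Banach function space, and $X''=X$. We write $|\cdot|$ for the Euclidean norm of a vector and for the corresponding operator norm of a matrix. The space $X_N$ consists of the measurable $\C^N$-valued functions $f$ with $\|f\|_X:=\|\,|f|\,\|_X<\infty$. For an algebra $B$ of functions, $B_{N\times N}$ is the algebra of $N\times N$ matrices over $B$. The index of a Fredholm operator $A$ is $\Ind A:=\dim\operatorname{Ker}A-\operatorname{codim}\operatorname{Im}A$.

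Consider the operators
\[
(Sf)(x):=\frac{1}{\pi i}\,\mathrm{p.v.}\!\int_\R\frac{f(t)}{t-x}\,dt,
\quad P:=(I+S)/2,\quad Q:=(I-S)/2.
\]
We call a Banach function space $X$ \textit{admissible} if $\|Sf\|_X\le C\|f\|_X$ for all $f$ in the set $L_c^\infty$ of bounded compactly supported functions. In that case $S$ is bounded on the whole of $X$ (Lemma~\ref{le:basic}). Our principal example is the variable Lebesgue space $L^{p(\cdot)}(\R)$, whose norm is
\[
\|f\|_{p(\cdot)}:=\inf\Big\{\lambda>0:\int_\R|f(x)/\lambda|^{p(x)}dx\le1\Big\},
\]
where $p$ is a measurable function for which $S$ is bounded and
\begin{equation}\label{eq:exponents}
1<p_-:=\operatorname*{ess\,inf}p\le\operatorname*{ess\,sup}p=:p_+<\infty.
\end{equation}

Put $e_\lambda(x):=e^{i\lambda x}$ for $\lambda\in\R$. Finite linear combinations of these functions are called almost periodic polynomials, and $AP$ is their uniform closure. The algebra $APW$ consists of the series $\sum b_\lambda e_\lambda$ with $\sum|b_\lambda|<\infty$, and $APW^\pm$ of those in which only $\pm\lambda\ge0$ occur. The Bohr mean value of $b\in AP$ is denoted by $\bM(b)$. Let $C(\overline{\R})$ be the algebra of continuous functions with finite limits at $\pm\infty$, and let $C(\dot{\R})$ be its subalgebra on which the two limits agree. Sarason's algebra $SAP$ \cite{Sarason77} is the closed subalgebra of $L^\infty(\R)$ generated by $AP$ and $C(\overline{\R})$. Fix $u\in C(\overline{\R})$ with $u(-\infty)=0$ and $u(+\infty)=1$. Each $a\in SAP_{N\times N}$ has a unique representation
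\[
a=(1-u)a_l+ua_r+a_0,
\]
where $a_l,a_r\in AP_{N\times N}$ and $a_0$ is continuous and vanishes at $\pm\infty$ (see \cite[Theorem~1.21]{BKS02}).

The Fredholm theory of the operators $aP+Q$ with $a\in SAP_{N\times N}$ on standard and weighted Lebesgue spaces is presented in the monograph of B\"ottcher, Yu.~Karlovich, and Spitkovsky \cite{BKS02}; see also \cite{BKS94,BKS01,K93}. On $L^2_N(\R)$ there is a criterion for arbitrary $a$. On other spaces, the criteria known to us rest on additional assumptions, such as the factorability of $a_l$ and $a_r$ or their membership in $APW_{N\times N}$. For piecewise continuous coefficients, Spitkovsky \cite{S92} discovered that Muckenhoupt weights produce massive local spectra, and A.~Karlovich \cite{K03} found necessary conditions for Fredholmness on reflexive weighted Banach function spaces.

Semi-almost periodic coefficients on variable Lebesgue spaces were studied by A.~Karlovich and Spitkovsky \cite{KS11}, who developed the limit operator technique of Rabinovich and Samko \cite{RS08}. They assumed that $p$ is continuous and slowly oscillating, that is, its oscillation over $[-2x,-x]\cup[x,2x]$ tends to zero as $x\to+\infty$. They proved that if $aP+Q$ is Fredholm on $L_N^{p(\cdot)}(\R)$, then $a_lP+Q$ and $a_rP+Q$ are invertible on $L_N^{q_l}(\R)$ and $L_N^{q_r}(\R)$ for \textit{some} $q_l$ and $q_r$ between the lower and upper limits of $p$ at $-\infty$ and $+\infty$. They left open whether \textit{all} such exponents can be taken. They also noted the underlying open problem: the invertibility of $bP+Q$ on $L^q_N(\R)$ was known to be independent of $q$ for $b\in APW_{N\times N}$, but not for $b\in AP_{N\times N}$. Their subsequent paper \cite{KS13} gives a sufficient condition for Fredholmness in the different setting of pseudodifferential operators with slowly oscillating symbols.

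Our aim is to replace the necessary condition of \cite{KS11} by a criterion, and to do so on every admissible space. We begin with the answer to the questions just mentioned.

\begin{theorem}\label{th:AP}
Let $X$ be admissible and $b\in AP_{N\times N}$. The following statements are equivalent:
\begin{enumerate}[(a)]
\item $bP+Q$ is Fredholm on $X_N$;
\item $bP+Q$ is invertible on $X_N$;
\item $bP+Q$ is invertible on $L^2_N(\R)$.
\end{enumerate}
Moreover, $bP+Q$ is left {\rm(}resp. right{\rm)} invertible on $X_N$ if and only if it is so on $L_N^2(\R)$.
\end{theorem}

The criterion involves three more notions. First, let $\cG$ be the open set of all $b\in AP_{N\times N}$ satisfying (c). Every $b\in\cG$ has a \textit{geometric mean} $\bd(b)$, which is a constant invertible matrix. For $b\in APW_{N\times N}$ it is the middle factor in the normalized canonical factorization $b=b_-\bd(b)b_+$, and it extends to $\cG$ by continuity (see \cite{BKS02} and Section~\ref{sec:mean}).

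Second, the mean winding number of a continuous function $f:\R\to\C\setminus\{0\}$ is
\[
\ind f:=\frac1{2\pi}\lim_{y\to+\infty}\frac1y\int_0^y\big(\arg f(x)-\arg f(-x)\big)\,dx,
\]
where $\arg f$ is a continuous argument, provided that the limit exists.

Third, put $\Delta_0:=[-1,1]$ and $\Delta_j:=\{x:2^{j-1}<|x|\le2^j\}$ for $j\ge1$. Let $X^d$ be the space of sequences $c=(c_j)_{j\ge0}$ with finite norm $\|\sum c_j\chi_{\Delta_j}\|_X$. If $X$ is admissible, then the shifts
\[
U_+c:=(0,c_0,c_1,\dots),\quad U_-c:=(c_1,c_2,\dots)
\]
are bounded on $X^d$. Denoting the spectral radius by $r(\cdot)$, we define the \textit{indices of $X$ at infinity} by
\[
\alpha_X:=-\log_2r(U_-),\quad\beta_X:=\log_2r(U_+).
\]
These are analogues of the Boyd indices. We will see that $0<\alpha_X\le\beta_X<1$. For $X=L^q(\R)$ both are equal to $1/q$. For variable Lebesgue spaces they are determined by norms of characteristic functions.

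\begin{lemma}\label{le:indices}
Suppose $p$ satisfies \eqref{eq:exponents} and $X=L^{p(\cdot)}(\R)$ is admissible. Put $\phi_j:=\|\chi_{\Delta_j}\|_{p(\cdot)}$. Then
\[
\alpha_X=\lim_{m\to\infty}\frac1m\log_2\inf_{j\ge0}\frac{\phi_{j+m}}{\phi_j},
\quad
\beta_X=\lim_{m\to\infty}\frac1m\log_2\sup_{j\ge0}\frac{\phi_{j+m}}{\phi_j}.
\]
If $p$ is slowly oscillating, then $1/q\in[\alpha_X,\beta_X]$ for all $q$ between the lower and upper limits of $p$ at infinity.
\end{lemma}

We can now state the main result.

\begin{theorem}[Main result]\label{th:main}
Let $X$ be admissible and $a\in SAP_{N\times N}$. The operator $aP+Q$ is Fredholm on $X_N$ if and only if the following three conditions hold:
\begin{enumerate}[(i)]
\item $\det a(x)\ne0$ for all $x\in\R$;
\item the operators $a_lP+Q$ and $a_rP+Q$ are invertible on $L_N^2(\R)$;
\item no eigenvalue of $\bd(a_r)^{-1}\bd(a_l)$ lies in the sector $\{re^{2\pi i\nu}:r>0,\ \alpha_X\le\nu\le\beta_X\}$.
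\end{enumerate}
In that case, write these eigenvalues, counted with multiplicity, as $r_je^{2\pi i\theta_j}$ with $r_j>0$ and $\beta_X-1<\theta_j<\alpha_X$. Then
\begin{equation}\label{eq:index}
\Ind(aP+Q)=-\ind\det a-\sum_{j=1}^N\theta_j.
\end{equation}
\end{theorem}

Applying Theorems~\ref{th:AP} and~\ref{th:main} both to $X$ and to $L^q(\R)$, we get the following at once.

\begin{corollary}\label{co:main}
Let $X$ be admissible and $a\in SAP_{N\times N}$. The operator $aP+Q$ is Fredholm on $X_N$ if and only if it is Fredholm on $L_N^q(\R)$ for every $q$ with $\alpha_X\le1/q\le\beta_X$. In that case it has the same index on all these spaces, and $a_lP+Q$, $a_rP+Q$ are invertible on $X_N$ and on $L_N^q(\R)$ for every $q\in(1,\infty)$.
\end{corollary}

Thus the conclusion of \cite[Theorem~1.2]{KS11} holds for all $q_l,q_r\in(1,\infty)$, and neither the continuity nor the slow oscillation of $p$ is needed. The segment $[\alpha_X,\beta_X]$ cannot be replaced by the range of $1/p$, even if $p$ is slowly oscillating (Section~\ref{sec:Lerner}). Note also that $X$ need not be reflexive, separable, or translation invariant.

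Let us describe the method. To prove that (ii) is necessary, we test the operator on many translates of one function simultaneously and use the Grothendieck--Krivine inequality. The square function of these translates recovers the $L^2$-norm, whatever $X$ is.

For the sufficiency, we approximate $b\in\cG$ by almost periodic polynomials $b_n$. The operators $b_nP+Q$ are invertible on $X_N$, but the uniform norms of the factors of $b_n$ may tend to infinity. However, the mean square norms of the factors stay bounded. We therefore pass to a space $X_R^2$, which looks like $L^2$ on intervals of length $R$ and like $X$ on larger scales. The norm of $S$ on $X_R^2$ is bounded uniformly in $R$. For large $R$, the norm of $(b_nP+Q)^{-1}$ on this space is controlled by $L^2$ quantities alone, and so a Neumann series applies. The uniform continuity of the coefficient then allows us to return to $X$. Comparison of norms on long blocks is a familiar device for matrices with off-diagonal decay (see, e.g., \cite{ABK08}). Here its role is to average the factors.

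Section~\ref{sec:spaces} deals with admissible spaces and contains the proof of Lemma~\ref{le:indices}. Section~\ref{sec:aux} gathers the facts we need on Toeplitz operators, jumps at infinity, and almost periodic factorization. The spaces $X_R^2$ and the key lemma are the subject of Section~\ref{sec:key}. Theorems~\ref{th:AP} and~\ref{th:main} are proved in Section~\ref{sec:proof}.

Throughout, $\av{f}_E$ is the average of $f$ over $E$, $\varrho(x):=1+|x|$, and $C$ denotes positive constants that may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible spaces and their indices}\label{sec:spaces}
\subsection{The maximal operator and square functions}
Let $Mf(x):=\sup_{J\ni x}\av{|f|}_J$, where $J$ runs over bounded intervals, be the Hardy--Littlewood maximal function.

\begin{theorem}[{Rutsky \cite{Ru18}; see also \cite[Theorem~1.2]{N24}}]\label{th:Rutsky}
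A Banach function space $X$ is admissible if and only if $M$ is bounded on $X$ and on $X'$.
\end{theorem}

In particular, $X'$ is admissible together with $X$. The boundedness of $U_\pm$ on $X^d$ also follows, because $|c_{j\pm1}|\le CM(\sum c_k\chi_{\Delta_k})$ on $\Delta_j$. The next lemma is a standard application of the Rubio de Francia algorithm (see \cite{CMP11}).

\begin{lemma}\label{le:basic}
Let $X$ be admissible.
\begin{enumerate}[(a)]
\item We have $1/\varrho\in X\cap X'$. The operator $S$ is bounded on $X$, $S^2=I$, and $\int(Sf)\overline g=\int f\,\overline{Sg}$ for $f\in X$, $g\in X'$.
\item If $h_\pm$ belongs to the Hardy algebra $H_\pm^\infty$ of the upper {\rm(}resp. lower{\rm)} half-plane, then $Qh_+P=0$ and $Ph_-Q=0$ on $X$.
\item There are $C>0$ and $\delta\in(0,1)$ such that $\|\chi_E\|_X\le C(|E|/|J|)^\delta\|\chi_J\|_X$ for all bounded intervals $J$ and all measurable $E\subset J$.
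\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $1/\varrho\le CM\chi_{[-1,1]}$. For $f\in X$ and $g\in X'$ of norm one, put
\[
\widetilde f:=\sum_{k\ge0}\frac{M^k|f|}{(2\|M\|_{X\to X})^k},\quad
\widetilde g:=\sum_{k\ge0}\frac{M^k|g|}{(2\|M\|_{X'\to X'})^k}.
\]
These functions majorize $|f|$ and $|g|$, have norms at most $2$, and are Muckenhoupt $A_1$ weights with constants depending only on $X$. Hence $w:=\widetilde g/\widetilde f$ is an $A_2$ weight with a constant depending only on $X$, and $\int|f|^2w\le4$, $\int|g|^2w^{-1}\le4$. By the Hunt--Muckenhoupt--Wheeden theorem, $Sf$ exists a.e. and $\int|Sf||g|\le C$. So $S$ is bounded on $X''=X$. The identities in (a) and (b) hold on $L^2(\R)$ and extend by density to $L^2(w)$ and $L^2(w^{-1})$. Therefore they hold for $f$ and $g$. Finally, the reverse H\"older inequality for $\widetilde g$ gives
\[
\int_E|g|\le\int_E\widetilde g\le C(|E|/|J|)^\delta\int_J\widetilde g\le2C(|E|/|J|)^\delta\|\chi_J\|_X.
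\]
Taking the supremum over $g$, we get (c).
\qed
\end{proof}

Applying Krivine's form of Grothendieck's inequality to the real and imaginary parts of the entries of an operator matrix, we obtain the following.

\begin{theorem}[{see \cite[Theorem~1.f.14]{LT79}}]\label{th:Krivine}
For every bounded operator $B$ on $X_N$ there is a constant $C$ such that
\[
\Big\|\Big(\sum|Bf_k|^2\Big)^{1/2}\Big\|_X\le C\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|_X
\]
for all finite families $\{f_k\}\subset X_N$.
\end{theorem}

\subsection{Power weights and Hardy type operators}
\begin{lemma}\label{le:power}
Let $X$ be admissible and $\mu\in\R$. If $\|\varrho^\mu Sg\|_X\le C\|\varrho^\mu g\|_X$ for all $g\in L_c^\infty$, then $-\alpha_X<\mu<1-\beta_X$. In particular, $0<\alpha_X\le\beta_X<1$.
\end{lemma}
\begin{proof}
Let $c\ge0$ be a finitely supported sequence and $g:=\varrho^{-\mu}\sum c_k\chi_{\Delta_k\cap(0,\infty)}$. For negative $x\in\Delta_j$,
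\[
\sum_k2^{(j-k)\mu}\frac{2^k}{2^j+2^k}\,c_k\le C\varrho(x)^\mu|Sg(x)|.
\]
Hence the left-hand side is at most $CM(\varrho^\mu Sg)$ on the whole of $\Delta_j$. Let $V$ be either $2^{\mu-1}U_+$ or $2^{-\mu}U_-$. Retaining the terms with $k\le j$ or $k\ge j$, respectively, and using the Fatou property, we see that the nonnegative matrix $\Sigma:=\sum_{m\ge0}V^m$ is bounded on $X^d$. Since $0\le(m+1)V^m\le\Sigma^2$ entrywise, $\|V^m\|<1$ for large $m$. Thus $r(V)<1$, which gives both inequalities for $\mu$. It remains to take $\mu=0$ and to note that $U_-^mU_+^m=I$ implies $\alpha_X\le\beta_X$.
\qed
\end{proof}

For $0<\sigma<\alpha_X$, $\beta_X<\tau<1$, and $R\ge1$, put
\begin{equation}\label{eq:h}
h_R(x,t):=\min_{\nu\in\{\sigma,\tau\}}(R+|x|)^{-\nu}(R+|t|)^{\nu-1}.
\end{equation}

\begin{lemma}\label{le:Hardy}
If $X$ is admissible, then the integral operators with kernels $h_R$ are bounded on $X$ uniformly in $R\ge1$.
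\end{lemma}
\begin{proof}
Since $h_R\le h_1$, we may take $R=1$. Put $c_k:=\av{|f|}_{\Delta_k}$. Then $\|c\|_{X^d}\le C\|Mf\|_X$, and for $x\in\Delta_j$,
\[
\int_\R h_1(x,t)|f(t)|\,dt\le C\sum_{m\ge0}\big(2^{-m\tau}U_+^mc+2^{m\sigma}U_-^mc\big)_j.
\]
Both operator series converge in norm by the choice of $\sigma$ and $\tau$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{le:indices}}
Put $\Gamma_m^+:=\sup_j\phi_{j+m}/\phi_j$ and $\Gamma_m^-:=\sup_j\phi_j/\phi_{j+m}$. The formulas for the indices will follow from
\begin{equation}\label{eq:ind-1}
\Gamma_m^\pm\le\|U_\pm^m\|\le Cm^2\Gamma_m^\pm\quad(m\ge1).
\end{equation}
The first inequality is obtained by testing on coordinate vectors. To prove the second, put
\[
\Phi_j(s):=\int_{\Delta_j}(s/\phi_j)^{p(x)}dx.
\]
Then $\Phi_j(1)=1$ and $\Phi_j(s)\le s$ for $0\le s\le1$. Since $|\Delta_j|\ge2$, we have $\phi_j>1$. Define $p_j$ by $\phi_j^{p_j}=|\Delta_j|$. The function $w_j(x):=\phi_j^{p_j-p(x)}$ has average $1$ on $\Delta_j$, so $p_j$ lies between the essential bounds of $p$ on $\Delta_j$. For $j\ge1$ we have $\log_2\phi_j=j/p_j$. Since $\Gamma_1^\pm<\infty$, it follows that
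\begin{equation}\label{eq:ind-2}
|p_{j+1}-p_j|\le C/j.
\end{equation}

Next we need a reverse H\"older inequality of the kind used by Diening \cite{D05}. Apply Lemma~\ref{le:basic}(c) with $J=[-2^j,2^j]$, noting that $\chi_J\le2M\chi_{\Delta_j}$. For $E\subset\Delta_j$ we obtain
\[
\frac1{|\Delta_j|}\int_Ew_j=\int_E\phi_j^{-p(x)}dx\le\frac{\|\chi_E\|_{p(\cdot)}}{\phi_j}\le C\Big(\frac{|E|}{|\Delta_j|}\Big)^\delta.
\]
For $E=\{x\in\Delta_j:w_j(x)>\lambda\}$ this gives $|E|/|\Delta_j|\le(C/\lambda)^{1/(1-\delta)}$. Hence $\av{w_j^{1+\eps}}_{\Delta_j}\le C$ for some $\eps>0$ and all $j$. If $s=\phi_j^{-\nu}$ with $0\le\nu\le\eps$, then $\Phi_j(s)=s^{p_j}\av{w_j^{1+\nu}}_{\Delta_j}$. By Jensen's inequality,
\begin{equation}\label{eq:ind-3}
s^{p_j}\le\Phi_j(s)\le Cs^{p_j}\quad\text{for}\quad\phi_j^{-\eps}\le s\le1.
\end{equation}

We claim that there are $j_0$ and $C$, independent of $m$, such that
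\begin{equation}\label{eq:ind-4}
\Phi_{j\pm m}(s)\le C\Phi_j(s)+j^{-2}\quad\text{for}\quad0\le s\le1,\quad j\ge\max\{j_0,4m^2\}.
\end{equation}
This is clear for $s\le j^{-2}$. Let $s>j^{-2}$. Since $\phi_k\ge2^{k/p_+}$ and $j\pm m\ge j/2$, estimate \eqref{eq:ind-3} applies to both $j$ and $j\pm m$ when $j_0$ is large. By \eqref{eq:ind-2}, $|p_{j\pm m}-p_j|\le Cj^{-1/2}$, so $s^{p_{j\pm m}-p_j}\le C$. This proves \eqref{eq:ind-4}.

Now let $\|c\|_{X^d}\le1$ and $s_j:=|c_j|\phi_j$. Then $\sum\Phi_j(s_j)\le1$ and $s_j\le1$. If $f$ is the step function corresponding to $U_\pm^mc/\Gamma_m^\pm$, then \eqref{eq:ind-4} yields
\[
\int_\R|f(x)|^{p(x)}dx\le\sum_{j:\,j\pm m\ge0}\Phi_{j\pm m}(s_j)\le\max\{j_0,4m^2\}+C.
\]
Thus $\|f\|_{p(\cdot)}\le Cm^2$, and \eqref{eq:ind-1} is proved.

Finally, $1/\Gamma_j^-\le\phi_j/\phi_0\le\Gamma_j^+$, so all partial limits of $1/p_j$ lie in $[\alpha_X,\beta_X]$. If $p$ is slowly oscillating, then $\sup_{\Delta_j}|p-p_j|\to0$, which gives the last assertion.
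\qed

\subsection{The indices for Lerner's exponent}\label{sec:Lerner}
Let $p(x):=\omega+\sin\log\log|x|$ for $|x|\ge e$ and $p(x):=\omega$ otherwise. By a theorem of Lerner \cite{L05}, the space $X=L^{p(\cdot)}(\R)$ is admissible for a suitable $\omega>2$. This exponent is slowly oscillating (see \cite[Section~2]{KS11}).

Put $v(\theta):=1/(\omega+\sin\theta)$ and $g(s):=sv(\log s)$. The oscillation of $p$ on $\Delta_j$ is $O(1/j)$, so $\log\phi_j=g(j\log2)+O(1)$. Since $g'(s)=(v+v')(\log s)$ and $g''(s)\to0$, Lemma~\ref{le:indices} gives
\[
\alpha_X=\min_\theta\frac{\omega+\sin\theta-\cos\theta}{(\omega+\sin\theta)^2},\quad
\beta_X=\max_\theta\frac{\omega+\sin\theta-\cos\theta}{(\omega+\sin\theta)^2}.
\]
At $\theta=\pm\pi/2$ the function $v+v'$ takes the values $1/(\omega\pm1)$ and has nonzero derivative. Hence $\alpha_X<1/p_+$ and $\beta_X>1/p_-$.

Take a zero-free $a\in C(\overline{\R})$ with $a(+\infty)=1$ and $a(-\infty)=e^{2\pi i\beta_X}$. By Theorem~\ref{th:main}, the operator $aP+Q$ is Fredholm on $L^q(\R)$ for every $q\in[p_-,p_+]$, but it is not Fredholm on $L^{p(\cdot)}(\R)$.

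%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sec:aux}
From now on, $X$ is an admissible space.

\subsection{Toeplitz operators}
For $a\in L^\infty_{N\times N}(\R)$, let $T(a)$ be the restriction of $PaP$ to $PX_N$. We have
\begin{equation}\label{eq:equiv}
aP+Q=(PaP+Q)(I+QaP),\quad(I+QaP)^{-1}=I-QaP.
\end{equation}
So $aP+Q$ is Fredholm, left invertible, or right invertible exactly when $T(a)$ is, and their indices agree. We write $A\simeq B$ if $A-B$ is compact, and we call $B$ a regularizer of $A$ if $AB\simeq BA\simeq I$.

Let $\cD_\pm$ be the uniform closure of $[C(\dot{\R})+H^\infty_\pm]_{N\times N}$. For a square matrix $\Lambda$ and $R>0$, put
\[
\rho_{\Lambda,R}(x):=(x-iR)^\Lambda(x+iR)^{-\Lambda}=\exp\big(-2i\arg(x+iR)\Lambda\big),
\]
with principal branches. Then $\rho_{\Lambda,R}(+\infty)=I$, $\rho_{\Lambda,R}(-\infty)=e^{-2\pi i\Lambda}$, and $\ind\det\rho_{\Lambda,R}=\re\tr\Lambda$. A calculation of kernels shows that, for $y>0$,
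\begin{equation}\label{eq:rank-one}
\Pi_yf:=(P-\rho_{1,y}P\rho_{1,y}^{-1})f=k_y\int_\R f\,\overline{k_y},
\quad\text{where}\quad k_y(x):=\frac{\sqrt{y/\pi}}{x+iy}.
\end{equation}
Note that $|k_y|^2$ is the Poisson kernel. The following facts have the same proofs as on $L^2$.

\begin{lemma}\label{le:Toeplitz}
\begin{enumerate}[(a)]
\item If $c\in C(\dot{\R})$, then $cP\simeq PcI$ on $X$.
\item If $f_\pm\in\cD_\pm$, then $T(f_-af_+)\simeq T(f_-)T(a)T(f_+)$. Equality holds if $f_\pm\in[H_\pm^\infty]_{N\times N}$.
\item If $c$ is invertible in $[C(\dot{\R})]_{N\times N}$, then $T(c)$ is Fredholm and $\Ind T(c)=-\ind\det c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c(x)=(x-z)^{-1}$ with $z\notin\R$, the commutator has rank one. These functions and the constants span a dense subspace of $C(\dot{\R})$, which gives (a). Part (b) follows from (a) and Lemma~\ref{le:basic}(b). In (c), $T(c^{-1})$ is a regularizer, and $c$ is homotopic to $\operatorname{diag}(\rho_{1,1}^n,1,\dots,1)$ with $n=\ind\det c$. The scalar operator $T(\rho_{1,1})$ has index $-1$, because $T(\rho_{1,1}^{-1})$ is its left inverse and $I-T(\rho_{1,1})T(\rho_{1,1}^{-1})$ has rank one by \eqref{eq:rank-one}.
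\qed
\end{proof}

\subsection{A jump at infinity}
Let $\Omega_X$ be the set of all $N\times N$ matrices whose eigenvalues $\gamma$ satisfy $-\alpha_X<\re\gamma<1-\beta_X$. Let $H_{\Lambda,R}$ be the integral operator with the kernel
\[
H_{\Lambda,R}(x,t):=\frac1{2\pi i}\,\frac{(x+iR)^\Lambda(t+iR)^{-\Lambda}-I}{t-x}.
\]

\begin{lemma}\label{le:jump-suff}
Let $\Lambda\in\Omega_X$. There are $\sigma,\tau$ as in \eqref{eq:h} and $C>0$ such that
\begin{equation}\label{eq:kernel}
|H_{\Lambda,R}(x,t)|\le Ch_R(x,t)\quad\text{for all}\quad R\ge1.
\end{equation}
The operator $G:=(P+H_{\Lambda,R})\rho_{\Lambda,R}^{-1}I$ satisfies $G=PGP$, and its restriction to $PX_N$ is the inverse of $T(\rho_{\Lambda,R})$.
\end{lemma}
\begin{proof}
Choose $\sigma,\tau$ so that the eigenvalues of $\Lambda$ lie in the strip $-\sigma<\re\gamma<1-\tau$. By homogeneity it suffices to prove \eqref{eq:kernel} for $R=1$. Put $\zeta:=\log(x+i)-\log(t+i)$, so that the numerator of the kernel is $e^{\zeta\Lambda}-I$.

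If $1/2\le\varrho(x)/\varrho(t)\le2$, then $\zeta$ is bounded and $|\zeta|\le C|x-t|/\varrho(x)$. Hence the kernel is at most $C/\varrho(x)$. Otherwise $|x-t|\ge\frac12\max\{\varrho(x),\varrho(t)\}$, and Cauchy's formula for $e^{\zeta\Lambda}$ gives
\[
|e^{\zeta\Lambda}-I|\le C\max\big\{(\varrho(x)/\varrho(t))^{1-\tau},\ (\varrho(t)/\varrho(x))^\sigma\big\}.
\]
In both cases \eqref{eq:kernel} follows, and it holds locally uniformly in $\Lambda$.

The kernel is holomorphic in $\Lambda$. By Lemma~\ref{le:Hardy} and Cauchy's estimates, $G$ is therefore a holomorphic function of $\Lambda\in\Omega_X$ with values in the bounded operators on $X_N$. We have to show that
\begin{equation}\label{eq:G}
G=PGP,\quad G\rho_{\Lambda,R}P=P,\quad P\rho_{\Lambda,R}G=P.
\end{equation}
If $\Lambda$ is skew-Hermitian, then $W_\pm:=(x\pm iR)^\Lambda$ is invertible in $[H_\pm^\infty]_{N\times N}$ and $G=W_+PW_-^{-1}I$. In this case \eqref{eq:G} follows from Lemma~\ref{le:basic}(b). The open set $\Omega_X$ is star-shaped about zero and contains the skew-Hermitian matrices, which are a real form of $\C^{N\times N}$. By the identity theorem, \eqref{eq:G} holds on all of $\Omega_X$.
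\qed
\end{proof}

\begin{lemma}\label{le:jump-nec}
If $T(\rho_{\Lambda,1})$ is Fredholm on $PX_N$, then every eigenvalue $\gamma$ of $\Lambda$ satisfies $\re\gamma\in(-\alpha_X,1-\beta_X)+\Z$.
\end{lemma}
\begin{proof}
Restrict the operator to functions whose values are multiples of a fixed eigenvector. We see that the scalar operator $T(\rho_{\gamma,1})$ has closed image and finite-dimensional kernel. Write $\gamma=n+\mu+is$ with $n\in\Z$, $0\le\mu<1$, $s\in\R$. We may assume that $\mu>0$, and we must show that $\mu<1-\beta_X$ or $\mu-1>-\alpha_X$.

The function $\rho_{n,1}$ is invertible in $C(\dot{\R})$, and $(x\pm i)^{is}$ is invertible in $H_\pm^\infty$. By Lemma~\ref{le:Toeplitz}, $T(\rho_{\mu,1})$ also has closed image. It is injective, because $T((x-i)^{-\mu})T(\rho_{\mu,1})$ is the multiplication by $(x+i)^{-\mu}$. Hence it is bounded below.

Let $g\in L_c^\infty$ and $\int g=0$. Then $S((x\pm i)g)=(x\pm i)Sg$. Therefore
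\[
f:=(x+i)^\mu Pg=(x+i)^{\mu-1}P((x+i)g)\in PX,
\]
and in the same way $(x-i)^\mu Qg\in QX$. It follows that $T(\rho_{\mu,1})f=P((x-i)^\mu g)$. The lower bound now gives
\begin{equation}\label{eq:mean-zero}
\|\varrho^\mu Sg\|_X\le C\|\varrho^\mu g\|_X\quad\text{for}\quad g\in L_c^\infty,\quad\textstyle\int g=0.
\end{equation}

Suppose first that there are $g_k\in L_c^\infty$ with $\int g_k=1$ and $\|\varrho^\mu g_k\|_X\to0$. Then $Sg_k\to0$ in $X$, and hence a.e. along a subsequence. Given any $g\in L_c^\infty$, apply \eqref{eq:mean-zero} to $g-(\int g)g_k$. By the Fatou property, the inequality in \eqref{eq:mean-zero} holds for $g$. Lemma~\ref{le:power} yields $\mu<1-\beta_X$.

If there is no such sequence, then $|\int g|\le C\|\varrho^\mu g\|_X$ on $L_c^\infty$. Put $g_0:=g-(\int g)\chi_{[0,1]}$. Then
\[
S((x+i)g)=(x+i)Sg_0+\Big(\int g\Big)S\big((x+i)\chi_{[0,1]}\big).
\]
Applying \eqref{eq:mean-zero} to $g_0$, we get $\|\varrho^{\mu-1}S((x+i)g)\|_X\le C\|\varrho^{\mu-1}(x+i)g\|_X$ for all $g\in L_c^\infty$. Lemma~\ref{le:power} yields $\mu-1>-\alpha_X$.
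\qed
\end{proof}

\subsection{Almost periodic factorization and the geometric mean}\label{sec:mean}
Put $\cG_W:=\cG\cap APW_{N\times N}$. We need one result from factorization theory.

\begin{theorem}[{see \cite{K93} and \cite[Section~9.4]{BKS02}}]\label{th:factor}
Every $b\in\cG_W$ can be written as $b=b_-\bd(b)b_+$, where $b_\pm$ is invertible in $APW^\pm_{N\times N}$, $\bM(b_\pm)=I$, and $\bd(b)$ is a constant invertible matrix.
\end{theorem}

The factors extend analytically to their half-planes, and $b_\pm(\cdot\pm iy)\to I$ in $APW_{N\times N}$ as $y\to+\infty$. By Lemma~\ref{le:Toeplitz}(b), for $b\in\cG_W$ the operator $T(b)$ is invertible for every admissible space, and
\begin{equation}\label{eq:inverse}
T(b)^{-1}P=b_+^{-1}P\,\bd(b)^{-1}b_-^{-1}I=b_+^{-1}Pb_+b^{-1}I.
\end{equation}
For $b\in\cG$, put
\[
\kappa(b):=\|b\|_\infty\|T(b)^{-1}\|_{PL_N^2\to PL_N^2}\ge1.
\]
This is a continuous function on $\cG$. Moreover, every $b\in\cG$ is invertible in $L^\infty_{N\times N}(\R)$. Indeed, $Q(e_\lambda f)\to0$ in $L_N^2(\R)$ as $\lambda\to+\infty$, so a lower bound for $bP+Q$ gives one for the multiplication by $b$.

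\begin{lemma}\label{le:mean-square}
If $b\in\cG_W$, then
\[
\|b_+^{-1}Pb_+I\|_{L_N^2\to L_N^2}\le\kappa(b),\quad
\bM(|b_+^{\pm1}|^2)\le4N\kappa(b)^2,\quad
|\bd(b)|\le2\sqrt N\kappa(b)\|b\|_\infty.
\]
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:inverse}. Since $\rho_{1,y}$ is scalar and unimodular, the operator $b_+^{-1}\Pi_yb_+I$ has norm at most $2\kappa(b)$ on $L_N^2(\R)$. Apply this operator and its adjoint to $k_y\xi$, where $\xi\in\C^N$ is a unit vector. By \eqref{eq:rank-one},
\[
\|k_yb_+^{-1}b_+(iy)\xi\|_2\le2\kappa(b),\quad\|k_yb_+^*(b_+^{-1}(iy))^*\xi\|_2\le2\kappa(b).
\]
For $f\in AP$ we have $\int f|k_y|^2\to\bM(f)$ as $y\to\infty$. Hence $\bM(|b_+^{-1}\xi|^2)$ and $\bM(|b_+^*\xi|^2)$ do not exceed $4\kappa(b)^2$. Summation over an orthonormal basis gives the second inequality. The third follows from $\bd(b)=\bM(b_-\bd(b))=\bM(bb_+^{-1})$.
\qed
\end{proof}

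The continuous extension of $\bd$ is known (see \cite{BKS02}). We include a short proof.

\begin{lemma}\label{le:geometric}
The map $\bd$ has a unique continuous extension from $\cG_W$ to $\cG$, and its values are invertible matrices. Every $b\in\cG$ is a uniform limit of matrix functions $b_n\in\cG_W$ with $\bd(b_n)=\bd(b)$.
\end{lemma}
\begin{proof}
Let $b\in\cG_W$ and $\xi\in\C^N$. Since $P(b_-^{-1}k_y\xi)=b_-^{-1}(-iy)k_y\xi$, formula \eqref{eq:inverse} gives
\[
\int_\R\big(T(b)^{-1}k_y\xi\big)\overline{k_y}=b_+^{-1}(iy)\bd(b)^{-1}b_-^{-1}(-iy)\xi\to\bd(b)^{-1}\xi\quad(y\to\infty).
\]
So $\bd(b)$ is determined by $b$, and $|\bd(b)^{-1}-\bd(c)^{-1}|\le\|T(b)^{-1}-T(c)^{-1}\|_{PL^2_N\to PL^2_N}$ for $b,c\in\cG_W$. Hence $\bd(\cdot)^{-1}$ extends continuously to $\cG$. The values of the extension are invertible, because $\bd$ is bounded near each point of $\cG$ by Lemma~\ref{le:mean-square}. Finally, $\bd(Db)=D\bd(b)$ for constant invertible $D$. Thus, if $c_n\in\cG_W$ and $c_n\to b$, we can take $b_n:=\bd(b)\bd(c_n)^{-1}c_n$.
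\qed
\end{proof}

\subsection{Removing the almost periodic factors}
The following reduction goes back to Sarason \cite{Sarason77}. For its matrix version on Lebesgue spaces, see \cite{BKS02}.

\begin{lemma}\label{le:split}
Let $a\in SAP_{N\times N}$ be invertible in $L^\infty_{N\times N}(\R)$, let $a_l,a_r\in\cG_W$ and $R\ge1$, and suppose that
\begin{equation}\label{eq:Lambda}
e^{-2\pi i\Lambda}=\bd(a_r)^{-1}\bd(a_l).
\end{equation}
\begin{enumerate}[(a)]
\item We have $a=f_-c\rho_{\Lambda,R}f_+$, where $c$ is invertible in $[C(\dot{\R})]_{N\times N}$ and $f_\pm,f_\pm^{-1}\in\cD_\pm$. The functions $f_\pm$ are continuous, do not depend on $R$, and coincide with $(a_r)_\pm$ on $[1,\infty)$ and with $(a_l)_\pm$ on $(-\infty,-1]$.
\item The number $\ind\det a$ exists. The operator $T(a)$ is Fredholm on $PX_N$ if and only if $T(\rho_{\Lambda,R})$ is, and then
\[
\Ind T(a)=\Ind T(\rho_{\Lambda,R})-\ind\det a+\re\tr\Lambda.
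\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\eta(x):=\max\{0,1/|x|-1\}$, $f_\pm(0):=I$, and
\[
f_\pm(x):=(a_r)_\pm(x\pm i\eta(x))\quad(x>0),\qquad f_\pm(x):=(a_l)_\pm(x\pm i\eta(x))\quad(x<0).
\]
These functions are continuous and invertible. Modulo $C(\dot{\R})$, the entries of $f_+$ and $f_+^{-1}$ lie in the closed span of the functions $ue_\lambda$ and $e_\lambda$ with $\lambda>0$. The entire function
\[
v_\lambda(x):=\frac12+\frac1\pi\int_0^{\lambda x}\frac{\sin t}t\,dt
\]
has exponential type $\lambda$ and the same limits at $\pm\infty$ as $u$. So $ue_\lambda=(u-v_\lambda)e_\lambda+v_\lambda e_\lambda\in C(\dot{\R})+H_+^\infty$. Thus $f_+,f_+^{-1}\in\cD_+$, and the argument for $f_-$ is symmetric.

The function $f_-^{-1}af_+^{-1}$ has the limits $\bd(a_l)$ at $-\infty$ and $\bd(a_r)$ at $+\infty$. By \eqref{eq:Lambda}, both limits of $c:=f_-^{-1}af_+^{-1}\rho_{\Lambda,R}^{-1}$ are equal to $\bd(a_r)$.

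(b) By Lemma~\ref{le:Toeplitz},
\begin{equation}\label{eq:split}
T(a)\simeq T(f_-)T(c)T(\rho_{\Lambda,R})T(f_+),
\end{equation}
and $T(f_\pm^{-1})$ is a regularizer of $T(f_\pm)$. Replacing $\eta$ by $\eta+y$ with $0\le y\le\infty$, we join $T(f_\pm)$ to $I$ by a path of Fredholm operators. Hence $\Ind T(f_\pm)=0$.

For $b\in\cG_W$, the path $y\mapsto\det b_\pm(\cdot\pm iy)$ joins $\det b_\pm$ to $1$ within the invertible elements of $APW^\pm$. So $\det b_\pm=e^g$ with $g\in APW^\pm$, and we may take $\bM(g)=0$. The functions $g(x\pm i\eta(x))$ obtained from $b=a_l$ for $x<0$ and from $b=a_r$ for $x>0$ both tend to zero as $x\to0$. Together they form a continuous logarithm of $\det f_\pm$ with zero mean at both ends. Thus $\ind\det f_\pm=0$ and $\ind\det a=\ind\det c+\re\tr\Lambda$. It remains to use \eqref{eq:split} and Lemma~\ref{le:Toeplitz}(c).
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
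\section{Norms of inverses and regularizers on amalgam spaces}\label{sec:key}
\subsection{Technical lemma}
Let $R\in\{1,2,4,\dots\}$. For $j\in\Z$ put $I_j:=[jR,(j+1)R)$ and $3I_j:=I_{j-1}\cup I_j\cup I_{j+1}$. For $s\in\{1,2,\infty\}$, define
\[
\E_sf:=\sum_j\av{|f|^s}_{I_j}^{1/s}\chi_{I_j},\quad\|f\|_{X_R^s}:=\|\E_sf\|_X,
\]
with the essential supremum over $I_j$ when $s=\infty$. Let $X_R^s$ be the space defined by this norm. Since $\E_1f\le Mf$, both $X$ and $X_R^2$ lie between $X_R^\infty$ and $X_R^1$. In this section we use the same symbols for the spaces of $\C^N$-valued functions. We split
\begin{equation}\label{eq:near-far}
S=\sum_j\chi_{I_j}S\chi_{3I_j}I+S_R,\quad
(S_Rf)(x):=\frac1{\pi i}\int_{\R\setminus3I_j}\frac{f(t)}{t-x}\,dt\quad(x\in I_j).
\end{equation}
The integral converges absolutely for $f\in X_R^1$, because $1/\varrho\in X'$.

\begin{lemma}\label{le:technical}
The following statements hold with constants $C$ independent of $R$.
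\begin{enumerate}[(a)]
\item If $D_j$ are operators on $L_N^2(\R)$ of norm at most $\kappa$, then $\sum_j\chi_{I_j}D_j\chi_{3I_j}I$ has norm at most $C\kappa$ on $X_R^2$.
\item The operator $S_R:X_R^1\to X_R^\infty$ has norm at most $C$. The same is true of $H_{\Lambda,R}$ for each fixed $\Lambda\in\Omega_X$.
\item The multiplication by $v\in L^\infty_{N\times N}(\R)$ maps $X_R^2$ to $X_R^1$ and $X_R^\infty$ to $X_R^2$ with norm at most $[v]_R:=\sup_j\av{|v|^2}_{I_j}^{1/2}$.
\item The space $X_R^2$ is admissible, it has the same indices at infinity as $X$, and the norm of $S$ on it is at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Denote the operator by $D$. On $I_j$ we have
\[
\E_2(Df)\le\kappa\sum_{|k-j|\le1}\av{|f|^2}_{I_k}^{1/2}\le3\kappa M(\E_2f).
\]

(b) Put $g:=\sum\av{f}_{I_k}\chi_{I_k}$, so that $|g|\le\E_1f$. For $|j-k|\ge2$, the oscillation of $1/(t-x)$ on $I_j\times I_k$ is at most $CR^{-1}|j-k|^{-2}$. Hence, for $x,x'\in I_j$,
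\[
|S_Rf(x)-S_Rg(x')|\le C\sum_{k\ne j}\frac{\av{|f|}_{I_k}}{|j-k|^2}\le C\inf_{I_j}M(\E_1f).
\]
Since $S$ is an isometry on $L^2(\R)$,
\[
\av{|S_Rg|}_{I_j}\le\av{|Sg|}_{I_j}+R^{-1/2}\|\chi_{3I_j}g\|_2\le\inf_{I_j}\big(M(Sg)+3Mg\big).
\]
Averaging over $x'$, we obtain $\E_\infty(S_Rf)\le M(Sg)+CM(\E_1f)$. The claim for $S_R$ follows, as $M$ and $S$ are bounded on $X$.

On each square $I_j\times I_k$ the kernel $h_R$ varies by a factor of at most $2$. So \eqref{eq:kernel} gives
\[
\E_\infty(H_{\Lambda,R}f)(x)\le C\int_\R h_R(x,t)\,\E_1f(t)\,dt,
\]
and Lemma~\ref{le:Hardy} applies.

(c) This is H\"older's inequality on each $I_j$.

(d) Clearly $X_R^2$ is a Banach function space. The bound for $S$ follows from \eqref{eq:near-far}, (a), and (b). If $2^k>R$, then $\Delta_k$ is a union of intervals $I_j$ up to a null set. Hence the norms of $X^d$ and $(X_R^2)^d$ agree on sequences whose first $1+\log_2R$ terms vanish. These two norms are therefore equivalent, and the spectral radii of $U_\pm$ are the same.
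\qed
\end{proof}

\subsection{Returning to the original space}
The next lemma shows that the local structure of $X$ does not affect Fredholm properties.

\begin{lemma}\label{le:transfer}
Let $a$ be uniformly continuous and invertible in $L^\infty_{N\times N}(\R)$. Then $aP+Q$ is Fredholm {\rm(}resp. invertible{\rm)} on $X$ if and only if it is so on $X_R^2$.
\end{lemma}
\begin{proof}
Put $Z:=X_R^2$ and $Y:=X\cap Z$, normed by the maximum of the two norms. Let $v$ be a bounded Lipschitz matrix function. Its commutator with the first term in \eqref{eq:near-far} has a bounded kernel supported in $\bigcup_j(I_j\times3I_j)$, and so maps $X_R^1$ into $X_R^\infty$. By Lemma~\ref{le:technical}(b), so does its commutator with $S_R$. Thus $QvP=(vP-PvI)P$ maps both $X$ and $Z$ into $Y$.

Let $A:=aP+Q$ and $A^\sharp:=a^{-1}P+Q$. Then
\[
A^\sharp A=\big[I+(I-a^{-1})Q(a-v)P\big]+(I-a^{-1})QvP.
\]
Choose $v$ so close to $a$ in the uniform norm that the operator in brackets is invertible on $X$, $Z$, and $Y$ by the Neumann series. Then $A^\sharp A$ induces bijections on the algebraic quotients $X/Y$ and $Z/Y$. Interchanging $a$ and $a^{-1}$, we get the same for $AA^\sharp$. Hence $A$ induces bijections on both quotients.

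For $X/Y$ this means that $X=AX+Y$, and that $f\in X$ and $Af\in Y$ imply $f\in Y$. So the kernels of $A$ in $X$ and $Y$ coincide, and $X/AX\cong Y/AY$. The same holds for $Z$. Since the image of a bounded operator is closed when it has finite codimension, the lemma follows.
\qed
\end{proof}

\subsection{Key lemma}
The point of the following estimates is that they do not involve the uniform norms of the factors. How large $R$ must be does depend on the coefficient.

\begin{lemma}\label{le:key}
\begin{enumerate}[(a)]
\item There is a constant $C=C(X,N)$ such that, for every $b\in\cG_W$ and all sufficiently large $R$, the norm of $T(b)^{-1}$ on $PX_R^2$ is at most $C\kappa(b)^2\|b^{-1}\|_\infty$.
\item Let $\Lambda\in\Omega_X$. There is a constant $C=C(X,N,\Lambda)$ with the following property. For every $a$ satisfying the hypotheses of Lemma~{\rm\ref{le:split}} with this $\Lambda$, and all sufficiently large $R$, the operator $T(a)$ has a regularizer on $PX_R^2$ of norm at most $C\kappa^2\|a^{-1}\|_\infty$, where $\kappa:=\max\{\kappa(a_l),\kappa(a_r)\}$.
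\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:near-far},
\[
b_+^{-1}Pb_+I=\sum_j\chi_{I_j}(b_+^{-1}Pb_+)\chi_{3I_j}I+\tfrac12b_+^{-1}S_Rb_+I.
\]
By Lemmas~\ref{le:mean-square} and~\ref{le:technical}(a), the sum has norm at most $C\kappa(b)$ on $X_R^2$. The last term factors as
\[
X_R^2\xrightarrow{\ b_+\ }X_R^1\xrightarrow{\ S_R/2\ }X_R^\infty\xrightarrow{\ b_+^{-1}\ }X_R^2,
\]
so its norm is at most $C[b_+]_R[b_+^{-1}]_R$. The averages of an almost periodic function over intervals of length $R$ tend to its mean uniformly in the position of the interval. By Lemma~\ref{le:mean-square},
\[
\lim_{R\to\infty}[b_+^{\pm1}]_R^2=\bM(|b_+^{\pm1}|^2)\le4N\kappa(b)^2.
\]
It remains to use \eqref{eq:inverse}.

(b) By Lemma~\ref{le:technical}(d), the results of Section~\ref{sec:aux} apply to $X_R^2$ with the same set $\Omega_X$. Let $G$ be as in Lemma~\ref{le:jump-suff}. By \eqref{eq:split}, a regularizer of $T(a)$ on $PX_R^2$ is
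\begin{equation}\label{eq:regularizer}
T(f_+^{-1})\,G\,T(c^{-1})T(f_-^{-1})\simeq Pf_+^{-1}Gc^{-1}f_-^{-1}P=Pf_+^{-1}(P+H_{\Lambda,R})f_+a^{-1}P.
\end{equation}
Put
\[
D_j:=\begin{cases}
(a_r)_+^{-1}P(a_r)_+I,&j\ge2,\\
P,&-2\le j\le1,\\
(a_l)_+^{-1}P(a_l)_+I,&j\le-3.
\end{cases}
\]
The operator $\chi_{I_j}(f_+^{-1}Pf_+I-D_j)\chi_{3I_j}I$ is zero for $j\ge2$ and for $j\le-3$. For the four remaining values of $j$ it is compact by Lemma~\ref{le:Toeplitz}(a), since $f_+$ agrees on $3I_j$ with a function in $[C(\dot{\R})]_{N\times N}$. Therefore
\[
f_+^{-1}(P+H_{\Lambda,R})f_+I\simeq\sum_j\chi_{I_j}D_j\chi_{3I_j}I+f_+^{-1}\big(\tfrac12S_R+H_{\Lambda,R}\big)f_+I.
\]
As in (a), the right-hand side has norm at most $C\kappa+C[f_+]_R[f_+^{-1}]_R$. The function $f_+$ does not depend on $R$ and coincides with $(a_l)_+$ or $(a_r)_+$ outside $[-1,1]$. Hence $\limsup_{R\to\infty}[f_+^{\pm1}]_R^2\le4N\kappa^2$. Substituting into \eqref{eq:regularizer} and using the uniform bound for $P$ on $X_R^2$, we obtain the required regularizer.
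\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sec:proof}
\subsection{Necessity of conditions (i) and (ii)}
Let $(V_hf)(x):=f(x-h)$.

\begin{lemma}\label{le:necessity}
Let $a\in SAP_{N\times N}$ and $A:=aP+Q$. Let $B$ and $K$ be bounded operators on $X_N$, with $K$ of finite rank.
\begin{enumerate}[(a)]
\item If $BA=I-K$, then $a_lP+Q$ and $a_rP+Q$ are left invertible on $L_N^2(\R)$.
\item If $AB=I-K$, then $a_lP+Q$ and $a_rP+Q$ are right invertible on $L_N^2(\R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $a_r$. For $a_l$ one translates to the left instead.

(a) Fix an integer $n>\operatorname{rank}K$. Let $C_1$ be a constant with which Theorem~\ref{th:Krivine} holds for both $B$ and $P$. Put
\[
\eps:=\frac1{6C_1^2\sqrt n},\quad\cP:=\{h\in\R:\|V_ha_r-a_r\|_\infty\le\eps\}.
\]
Since $a_r$ is almost periodic and uniformly continuous, there are $l>\delta>0$ such that every interval of length $l$ contains an interval of length $\delta$ lying in $\cP$. Hence, for $0<\tau<\delta/2$ and $y\ge2l$, the finite set $\cH:=\cP\cap\tau\Z\cap[y,2y]$ satisfies
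\begin{equation}\label{eq:density}
c_0y\le\tau\,\#\cH\le2y,\quad\text{where}\quad c_0:=\delta/(4l).
\end{equation}

Let $\varphi\in[C_c^\infty(\R)]_N$ with $\|\varphi\|_2=1$, let $\psi:=(a_rP+Q)\varphi$, and let $\eta>0$. The functions $P\varphi$ and $\psi$ are continuous and are $O(1/|x|)$ at infinity. So we can fix $\tau<\delta/2$ for which the Riemann sums satisfy
\begin{equation}\label{eq:Riemann}
\tau\sum_{h\in\tau\Z}|\varphi(x-h)|^2\le2,\quad\tau\sum_{h\in\tau\Z}|\psi(x-h)|^2\le\|\psi\|_2^2+\eta\quad(x\in\R).
\end{equation}
Fix positive $s_1,\dots,s_n\in\cP$ such that the functions $V_{s_j}\varphi$ have disjoint supports. Since $n>\operatorname{rank}K$, for each $h\in\cH$ there are numbers $c_{hj}$ such that
\[
\sum_{j=1}^n|c_{hj}|^2=\tau,\quad f_h:=\sum_{j=1}^nc_{hj}V_{h+s_j}\varphi\in\operatorname{Ker}K.
\]
Consider
\[
F:=\Big(\sum_{h\in\cH}|f_h|^2\Big)^{1/2}=\Big(\sum_{h,j}|c_{hj}V_{h+s_j}\varphi|^2\Big)^{1/2}.
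\]
For large $y$ this function is supported in $J:=[y/2,3y]$. By \eqref{eq:density}--\eqref{eq:Riemann}, $F\le\sqrt{2n}$ and $\int F^2\ge c_0y$. Hence $\av{F}_J\ge c_0/(3\sqrt{2n})$. Since $\av{F}_J\chi_J\le MF$, we get
\begin{equation}\label{eq:lower}
\|F\|_X\ge c_1\|\chi_J\|_X,
\end{equation}
where $c_1>0$ is independent of $\varphi$, $\eta$, and $y$.

On the other hand,
\[
AV_s\varphi=V_s\psi+(a-V_sa_r)PV_s\varphi\quad(s\in\R).
\]
For large $y$ we have $|a-a_r|\le\eps$ on $J$, and so $|a-V_{h+s_j}a_r|\le3\eps$ there. The Cauchy--Schwarz inequality in $j$ and \eqref{eq:Riemann} give
\[
\Big(\sum_h|Af_h|^2\Big)^{1/2}\le n(\|\psi\|_2^2+\eta)^{1/2}+3\eps\sqrt n\Big(\sum_{h,j}|P(c_{hj}V_{h+s_j}\varphi)|^2\Big)^{1/2}\quad\text{on }J.
\]
For $x\notin J$ and large $y$, we have $y+|x|\le C|x-h-s_j|$. By the decay of $\psi$ and $P\varphi$, and by \eqref{eq:density},
\[
\Big(\sum_h|Af_h(x)|^2\Big)^{1/2}\le\frac{C\sqrt y}{y+|x|}\le Cy^{-1/2}M\chi_J(x)\quad(x\notin J),
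\]
with constants that depend on $\varphi$ but not on $y$. Since $f_h=BAf_h$, Theorem~\ref{th:Krivine} for $B$ and for $P$ yields
\[
\|F\|_X\le\big(C_1n(\|\psi\|_2^2+\eta)^{1/2}+Cy^{-1/2}\big)\|\chi_J\|_X+\tfrac12\|F\|_X.
\]
Combine this with \eqref{eq:lower}, let $y\to\infty$, and then let $\eta\to0$. We obtain $\|\psi\|_2\ge c_1/(2C_1n)$. Thus $a_rP+Q$ is bounded below on the Hilbert space $L_N^2(\R)$, and hence it is left invertible.

(b) By \eqref{eq:equiv}, we may replace $A$ by $PaP+Q$. The space $X'$ is the band of order continuous functionals in the dual lattice $X^*$, and so it is complemented in $X^*$ (see \cite[Sections~1.4 and~2.6]{MN91}). Take adjoints, restrict to $X'_N$, and apply the projection onto $X'_N$. By Lemma~\ref{le:basic}(a), we get $B'(Pa^*P+Q)=I-K'$ on $X'_N$, where $B'$ is bounded and $K'$ has finite rank. Now apply \eqref{eq:equiv} and part (a) to $a^*$ and $X'$. This shows that $Pa_r^*P+Q$ is left invertible on $L_N^2(\R)$. Its adjoint $Pa_rP+Q$ is then right invertible, and so is $a_rP+Q$.
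\qed
\end{proof}

\begin{corollary}\label{co:necessity}
If $a\in SAP_{N\times N}$ and $aP+Q$ is Fredholm on $X_N$, then conditions {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{th:main}} hold.
\end{corollary}
\begin{proof}
A Fredholm operator is invertible modulo finite rank operators, so (ii) follows from Lemma~\ref{le:necessity}.

Write $B(aP+Q)=I-K$ with $K$ of finite rank, and suppose that $a(x_0)\xi=0$ for a unit vector $\xi$. Choose a nonzero $\varphi\in C_c^\infty(\R)$ on whose support $\|B\|\,|a(x)\xi|\le1/2$, and put $f_\lambda:=e_\lambda\varphi\xi$. Since $aP+Q=aI+(I-a)Q$,
\begin{equation}\label{eq:local}
\tfrac12\|\varphi\|_X\le C\|Qf_\lambda\|_X+\|Kf_\lambda\|_X.
\end{equation}
We have $Q(e_\lambda\varphi)(x)=\frac1{2\pi}\int_{-\infty}^0e^{ixt}\widehat\varphi(t-\lambda)\,dt$. Integration by parts shows that $\|\varrho\,Qf_\lambda\|_\infty\to0$ as $\lambda\to+\infty$. Hence $\|Qf_\lambda\|_X\to0$.

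By Lemma~\ref{le:basic}(c) and the Radon--Nikodym theorem, each bounded functional on $X$ acts on bounded functions supported in a fixed bounded interval as integration against an $L^1$ function. So $Kf_\lambda\to0$ by the Riemann--Lebesgue lemma. This contradicts \eqref{eq:local}.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{th:AP}}
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) follows from Corollary~\ref{co:necessity}.

Assume (c), and choose $b_n\in\cG_W$ converging uniformly to $b$. The sequences $\kappa(b_n)$ and $\|b_n^{-1}\|_\infty$ are bounded. By Lemmas~\ref{le:key}(a) and~\ref{le:technical}(d), there are numbers $R_n$ and a constant $C$, independent of $n$, such that
\[
\|T(b_n)^{-1}\|\le C,\quad\|T(b)-T(b_n)\|\le C\|b-b_n\|_\infty\quad\text{on}\quad P(X_{R_n}^2)_N.
\]
Fix $n$ with $C^2\|b-b_n\|_\infty<1$. Then $T(b)$ is invertible on this space, and (b) follows from \eqref{eq:equiv} and Lemma~\ref{le:transfer}.

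One-sided invertibility passes from $X_N$ to $L_N^2(\R)$ by Lemma~\ref{le:necessity}. For the converse, put
\[
\widetilde b:=\begin{pmatrix}I&b\\b^*&0\end{pmatrix}\in AP_{2N\times2N}.
\]
For any admissible space, $T(\widetilde b)$ is invertible exactly when its Schur complement $-T(b^*)T(b)$ is. If $T(b)$ is left invertible on $PL_N^2(\R)$, then $T(b^*)T(b)=T(b)^*T(b)$ is invertible there. By the implication (c)$\Rightarrow$(b) for $\widetilde b$, the operator $T(b^*)T(b)$ is invertible on $PX_N$. Hence $T(b)$ is left invertible on $PX_N$. For right invertibility, use $T(b)T(b^*)$.
\qed

\subsection{Proof of Theorem~\ref{th:main}}
By Corollary~\ref{co:necessity}, we may assume (i) and (ii) throughout. Then $a_l$ and $a_r$ are invertible in $L^\infty_{N\times N}(\R)$, and by (i) so is $a$. By Lemma~\ref{le:geometric}, there are $a_l^{(n)},a_r^{(n)}\in\cG_W$ that converge uniformly to $a_l,a_r$ and have the geometric means $\bd(a_l),\bd(a_r)$. Put
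\[
a_n:=(1-u)a_l^{(n)}+ua_r^{(n)}+a_0\quad(n\ge1).
\]
Then $\|a-a_n\|_\infty\to0$. After discarding finitely many terms, we may assume that all $a_n$ are invertible and that $\|a_n^{-1}\|_\infty$, $\kappa(a_l^{(n)})$, and $\kappa(a_r^{(n)})$ are bounded.

\medskip
\textit{Necessity of} (iii). If $T(a)$ is Fredholm on $PX_N$, then so is $T(a_n)$ for large $n$. Take any $\Lambda$ satisfying \eqref{eq:Lambda}. By Lemma~\ref{le:split}(b) for $a_n$, the operator $T(\rho_{\Lambda,1})$ is Fredholm. The eigenvalues of $\bd(a_r)^{-1}\bd(a_l)$ are the numbers $e^{-2\pi i\gamma}$, where $\gamma$ runs over the eigenvalues of $\Lambda$. By Lemma~\ref{le:jump-nec}, $-\re\gamma$ belongs to $(\beta_X-1,\alpha_X)+\Z$, which is the complement of $[\alpha_X,\beta_X]+\Z$. This is (iii).

\medskip
\textit{Sufficiency.} Assume (iii), and put
\[
\Lambda:=\frac i{2\pi}\log\big(\bd(a_r)^{-1}\bd(a_l)\big),
\]
using the branch with arguments in $(2\pi(\beta_X-1),2\pi\alpha_X)$. The eigenvalues of $\Lambda$ have real parts $-\theta_j$. So $\Lambda\in\Omega_X$, and \eqref{eq:Lambda} holds for every $a_n$ with this same $\Lambda$. By Lemmas~\ref{le:key}(b) and~\ref{le:technical}(d), there are numbers $R_n$ and regularizers $B_n$ of $T(a_n)$ on $P(X_{R_n}^2)_N$ such that, on this space,
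\[
\|B_n\|\le C,\quad\|T(a-a_n)\|\le C\|a-a_n\|_\infty,
\]
with $C$ independent of $n$. Fix $n$ with $C^2\|a-a_n\|_\infty<1$. Then the right-hand sides of
\[
B_nT(a)\simeq I+B_nT(a-a_n),\quad T(a)B_n\simeq I+T(a-a_n)B_n
\]
are invertible. Hence $aP+Q$ is Fredholm on $(X_{R_n}^2)_N$. Since $a$ is uniformly continuous, Lemma~\ref{le:transfer} shows that $aP+Q$ is Fredholm on $X_N$.

\medskip
\textit{The index.} By the stability of the index and Lemmas~\ref{le:jump-suff} and~\ref{le:split}(b), for all large $n$ we have, on $PX_N$,
\[
\Ind T(a)=\Ind T(a_n)=-\ind\det a_n+\re\tr\Lambda=-\ind\det a_n-\sum_{j=1}^N\theta_j.
\]
Since $\det a_n/\det a\to1$ uniformly, continuous arguments can be chosen so that $\arg\det a_n\to\arg\det a$ uniformly. Therefore $\ind\det a$ exists and equals $\lim\ind\det a_n$. This proves \eqref{eq:index}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
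\end{document}
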